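\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\brac}[1]{\left( #1 \right)}

\begin{document}

\title{An elementary bound on the mean-width of isotropic convex bodies and of $L_p$-centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a centered log-concave probability measure on $\R^n$ whose covariance matrix has eigenvalues $\lambda_1^2 \geq \ldots \geq \lambda_n^2$. We give a short proof that for all $p \geq 1$, its $L_p$-centroid body satisfies:
\[
M^*(Z_p(\mu)) \leq \frac{C}{\sqrt{n}} \sum_{i=1}^n \max\brac{\sqrt{\frac{p}{i}},\frac{p}{i}} \lambda_i ~.
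\]
This is E.~Milman's mean-width theorem, with the norm of the Rademacher projection removed from the bound. Apart from integration by parts, Jensen's inequality and linear algebra, the proof uses only that log-concavity is preserved by marginals and convolutions. It requires no $K$-convexity, volume estimates for centroid bodies, stochastic localization, or slicing theorem.
\end{abstract}

\section{Introduction}

We equip $\R^n$ with its scalar product $\scalar{\cdot,\cdot}$, Euclidean norm $|\cdot|$ and unit-ball $B_2^n$. A probability measure $\mu$ on $\R^n$, or a random vector with law $\mu$, is log-concave if it has a density whose logarithm is concave. It is centered if its barycenter is $0$, and isotropic if moreover its covariance matrix $\Cov(\mu)$ equals $Id$. We write $\mu_K$ for the uniform probability measure on a convex body $K$. A body $K$ of volume one is called isotropic, with isotropic constant $L_K$, if $\mu_{K/L_K}$ is isotropic. The letters $C,C'$ stand for positive universal constants, which may differ from line to line.

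Let $h_K(\theta) := \max_{x \in K} \scalar{x,\theta}$ be the support function of $K$. Its average over the unit sphere is the (half) mean-width $M^*(K)$. For $p \geq 1$, the $L_p$-centroid body $Z_p(\mu)$, which goes back to Lutwak and Zhang \cite{LZ}, is given by:
\[
h_{Z_p(\mu)}(\theta) := \brac{\int |\scalar{x,\theta}|^p \, d\mu(x)}^{1/p} ~.
\]

In \cite{EM}, E.~Milman bounded $M^*(Z_p(\mu))$ for every centered log-concave $\mu$ and every $p \geq 1$. His estimates contain a factor $Rad$, the norm of the Rademacher projection of the normed space whose unit-ball is the body in question; it satisfies $1 \leq Rad \leq C \log(1+n)$. Our purpose is to give an elementary proof of these estimates. The proof does not produce the factor $Rad$, so Theorems \ref{thm:body}, \ref{thm:iso} and \ref{thm:main} below imply the three mean-width theorems of \cite{EM}.

\subsection{Mean Width In Isotropic Position}

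\begin{thm} \label{thm:body}
Every isotropic convex body $K$ in $\R^n$ satisfies:
\[
M^*(K) \leq C \sqrt{n} \log(1+n) L_K ~.
\]
\end{thm}

The proof in \cite{EM}, for origin-symmetric $K$ and with the additional factor $Rad$, combines two substantial results: the volume-number theorem of V.~Milman and Pisier \cite{MP,Pisier}, and the volume estimates for centroid bodies of Paouris \cite{Paouris} and Klartag \cite{Klartag}. Two other approaches have appeared recently. Bizeul \cite{Bizeul} obtained the optimal bound $C \sqrt{n \log(1+n)} L_K$, which is stronger than Theorem \ref{thm:body}. He combines a short heat-flow inequality with the Eldan--Lehec comparison theorem \cite{EL}, proved by stochastic localization, and with the dimension-free third-moment bound of \cite{CK,Letwin}. Brazitikos and Pandis \cite{BP} obtained the bound of Theorem \ref{thm:body} by a curvature argument whose input is the slicing theorem of Klartag and Lehec \cite{KL}. See also Paouris--Pathak \cite{PP} for the optimal bound in a different position.

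\begin{thm} \label{thm:iso}
Every isotropic log-concave probability measure $\mu$ on $\R^n$ satisfies, for all $p \geq 1$:
\[
M^*(Z_p(\mu)) \leq C \max\brac{\sqrt{p} , \frac{p \log(1+p)}{\sqrt{n}}} ~.
\]
\end{thm}

In particular, the bound $C\sqrt{p}$, which is attained by the Gaussian measure and is due to Paouris \cite{Paouris} for $p \leq \sqrt{n}$, holds for all $p \leq n / \log^2(1+n)$. For comparison, Giannopoulos, Pafis and Tziotziou \cite{GPT} deduced from Bizeul's theorem the bound $C \sqrt{p \log(1+p)}$ for isotropic convex bodies and all $p \leq n$.

\subsection{Mean Width In Arbitrary Position}

Both statements are special cases of the main theorem:

\begin{thm} \label{thm:main}
Let $\mu$ be a centered log-concave probability measure on $\R^n$, and let $\lambda_1^2 \geq \ldots \geq \lambda_n^2$, $\lambda_i > 0$, be the eigenvalues of $\Cov(\mu)$. Fix $p \geq 1$ and set $\beta_i := \max(\sqrt{p/i},p/i)$. Then:
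\[
M^*(Z_p(\mu)) \leq \frac{C}{\sqrt{n}} \sum_{i=1}^n \beta_i \lambda_i ~.
\]
Moreover, the sum on the right is equivalent to its geometric-mean version:
\begin{equation} \label{eq:means}
\sum_{i=1}^n \beta_i \lambda_i \leq \sum_{k=1}^n \beta_k (\lambda_1 \cdots \lambda_k)^{1/k} \leq 3 \sum_{i=1}^n \beta_i \lambda_i ~.
\end{equation}
\end{thm}

\subsection{Main Ingredient of Proof}

Let $G$ be a standard Gaussian vector. From a log-concave vector we construct a random vector $Y$ and a random matrix $0 \leq A \leq Id$, independent of $G$, so that for every norm $h$:
\begin{equation} \label{eq:key}
\E h(G) \leq 2 \, \E h(Y) + \E h(A G) ~.
\end{equation}
Here $Y$ and $Id - A$ are the gradient and the Hessian of the potential of a Gaussian convolution. For $h = h_{Z_p(\mu)}$, the first term is controlled by the convexity of this potential. The matrix $A$ has small expected trace, so it is an average of projections, most of which have rank at most $n/2$. This reduces the problem to half the dimension, and we iterate.

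Several parts of the argument have precedents. Repeated halving of the dimension is the scheme behind the Milman--Pisier theorem \cite[Chapter 9]{Pisier}. The closest relative of (\ref{eq:key}) known to us is Bizeul's heat-flow inequality \cite{Bizeul}, whose proof also adds an independent centered vector to $G$ and integrates by parts. Our integration by parts expresses that $Id-A$ provides a Stein kernel for $Y$, as observed by Fathi \cite{Fathi}. The matrix $A$ is the covariance of Eldan's stochastic localization \cite{Eldan} at a single time, though no process is used here. The comparison of $Z_p(\mu)$ with the logarithmic Laplace transform is taken from Klartag--Milman \cite{KM}, and is also used in \cite{BP}; we include a proof of the easy direction, which is all we need.

\section{Preliminaries}

We denote by $G_{n,k}$ the set of $k$-dimensional subspaces of $\R^n$, and by $P_F$ the orthogonal projection onto $F$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. A random vector $X$ is symmetric if $X$ and $-X$ have the same law. Integration in polar coordinates gives:
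\begin{equation} \label{eq:polar}
\E h_K(G) = \E |G| \cdot M^*(K) ~, \qquad \E|G| \geq \frac{1}{\sqrt{n}} \sum_{i=1}^n \E |G_i| = \sqrt{2n/\pi} ~.
\end{equation}

Log-concave vectors have finite moments of all orders. The one theorem quoted in the proof of Theorem \ref{thm:main} is the following \cite{Prekopa}:

\begin{thm}[Pr\'ekopa] \label{thm:Prekopa}
A sum of independent log-concave random vectors is log-concave. If $X$ is log-concave, then $P_F X$ is log-concave on $F$.
\end{thm}

Write $\Lambda_X(\theta) := \log \E e^{\scalar{X,\theta}}$ for the logarithmic Laplace transform of $X$. It is additive over independent summands.

\begin{lem} \label{lem:Laplace}
If $X$ is symmetric with law $\mu$, then $h_{Z_p(\mu)} \leq p + \Lambda_X$ for all $p \geq 1$.
\end{lem}
\begin{proof}
Let $\xi := |\scalar{X,\theta}|$ and $a := \Lambda_X(\theta) \geq 0$, which we may assume finite. By symmetry, $\E e^{\xi - a} \leq 2$. Since $u \leq e^{u-1}$ for all real $u$, we have $\xi \leq a + \frac{p}{e} e^{(\xi-a)/p}$. Taking $L_p$ norms, $\|\xi\|_p \leq a + \frac{p}{e} 2^{1/p} \leq a + p$.
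\end{proof}

\section{Proofs}

Let $S$ be a symmetric log-concave vector in $\R^n$, and let $G,G'$ be standard Gaussian vectors, all three independent. Denote the density of $T := S + G'$ by $e^{-V}$, and define:
\[
Y := \nabla V(T) ~, \qquad A := Id - \nabla^2 V(T) ~.
\]

\begin{lem} \label{lem:main}
With this notation:
\begin{enumerate}
\item[(i)] $0 \leq A \leq Id$ and $\E A \leq \Cov(S)$.
\item[(ii)] $\E \Lambda_S(Y/2) \leq 2n$.
\item[(iii)] $\E h(G) \leq 2 \, \E h(Y) + \E h(AG)$ for every norm $h$ on $\R^n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\varphi$ be the standard Gaussian density. Then:
\[
e^{-V(x)} = \E \varphi(x-S) = \varphi(x) \, \E e^{\scalar{x,S} - |S|^2/2} ~.
\]
Thus $V$ is smooth and even, and differentiating the logarithm twice gives $A = \Cov(S \mid T)$. Hence $A \geq 0$, and $\E A \leq \Cov(S)$ by the law of total variance. By Theorem \ref{thm:Prekopa}, $V$ is convex, so $A \leq Id$.

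It follows that $0 \leq \nabla^2 V \leq Id$ and $|\nabla V(x)| \leq |x|$. In both integrations by parts below, the function and its gradient are therefore integrable, and there are no boundary terms.

\smallskip
(ii) For all $x,z \in \R^n$, using the convexity of $V$ twice:
\[
\tfrac12 \scalar{z - x,\nabla V(x)} - V(z) \leq - \frac{V(x) + V(z)}{2} \leq - V\brac{\frac{x+z}{2}} ~.
\]
Exponentiating and integrating in $z$, we get:
\[
\Lambda_T(\nabla V(x)/2) \leq \tfrac12 \scalar{x,\nabla V(x)} + n \log 2 ~.
\]
Now $\Lambda_S \leq \Lambda_S + \Lambda_{G'} = \Lambda_T$, and $\E \scalar{T,\nabla V(T)} = n$ by integration by parts. Therefore $\E \Lambda_S(Y/2) \leq (\frac12 + \log 2) n \leq 2n$.

\smallskip
(iii) The pair $(T,G+Y)$ has density $q(x,y) = e^{-V(x)} \varphi(y - \nabla V(x))$, and:
\[
\nabla_x q(x,y) = \Big( \nabla^2 V(x) \, (y - \nabla V(x)) - \nabla V(x) \Big) \, q(x,y) ~.
\]
For each fixed $y$ we have $\int \nabla_x q(x,y) \, dx = 0$. This says that the conditional expectation of $(Id - A) G - Y$ given $G+Y$ vanishes. Equivalently:
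\[
G + Y = \E \, [\, 2Y + AG \mid G + Y \,] ~.
\]
Since $Y$ is symmetric and independent of $G$, two applications of Jensen's inequality yield:
\[
\E h(G) \leq \E h(G+Y) \leq \E h(2Y + AG) \leq 2 \, \E h(Y) + \E h(AG) ~. \qedhere
\]
\end{proof}

Given a norm $h$ and a subspace $F$, set $\ell(F) := \E h(P_F G)$. By Jensen's inequality, $\ell(F) \leq \ell(F')$ whenever $F \subset F'$.

\begin{prop} \label{prop:half}
Let $X$ be a symmetric log-concave vector in $\R^n$ with law $\mu$, whose covariance matrix has eigenvalues $\lambda_1^2 \geq \ldots \geq \lambda_n^2$. Let $p \geq 1$, and let $h \leq h_{Z_p(\mu)}$ be a norm. Then there exists $F \in G_{n,\lfloor n/2 \rfloor}$ so that:
\[
\ell(\R^n) \leq \ell(F) + 96 \max(\sqrt{pn},p) \, \lambda_{\lceil n/8 \rceil} ~.
\]
\end{prop}
\begin{proof}
Choose $F$ to maximize $\ell$ on $G_{n,\lfloor n/2 \rfloor}$. Set $\lambda := \lambda_{\lceil n/8 \rceil}$, $m := \lceil n/p \rceil$ and $t := \lambda \sqrt{8m}$. We apply Lemma \ref{lem:main} to $S := (X_1 + \ldots + X_m)/t$, where the $X_i$ are independent copies of $X$. This vector is symmetric and log-concave, with:
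\[
\Lambda_S(\theta) = m \Lambda_X(\theta/t) ~, \qquad \Cov(S) = \frac{\Cov(X)}{8 \lambda^2} ~.
\]

We first bound $\E h(Y)$. By Lemma \ref{lem:Laplace}, part (ii), and $m \leq 2 \max(n/p,1)$:
\begin{equation} \label{eq:Y}
\E h(Y) = 2t \, \E h\brac{\frac{Y}{2t}} \leq 2t \brac{p + \frac{2n}{m}} \leq 6 t p \leq 24 \max(\sqrt{pn},p) \, \lambda ~.
\end{equation}

Next we bound $\E h(AG)$. Computing the trace in an eigenbasis of $\Cov(X)$, part (i) gives:
\[
\E \, \tr A \leq \sum_{i=1}^n \min\brac{1,\frac{\lambda_i^2}{8 \lambda^2}} \leq (\lceil n/8 \rceil - 1) + \frac{n}{8} \leq \frac{n}{4} ~.
\]
Let $U$ be uniform on $(0,1)$ and independent of $(T,G)$, and let $H$ be the span of the eigenvectors of $A$ with eigenvalue greater than $U$. As $0 \leq A \leq Id$, the average of $P_H$ over $U$ is $A$. Hence $\E \dim H \leq n/4$, and by Markov's inequality $\dim H \leq n/2$ with probability at least $1/2$. On this event $\ell(H) \leq \ell(F)$, and in any case $\ell(H) \leq \ell(\R^n)$. By Jensen's inequality, and since $H$ is independent of $G$:
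\begin{equation} \label{eq:A}
\E h(AG) \leq \E h(P_H G) = \E \, \ell(H) \leq \tfrac12 \ell(F) + \tfrac12 \ell(\R^n) ~.
\end{equation}

Inserting (\ref{eq:A}) into part (iii) gives $\ell(\R^n) \leq \ell(F) + 4 \, \E h(Y)$, and (\ref{eq:Y}) concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $X$ have law $\mu$, and let $X'$ be an independent copy. Replacing $X$ by $X - X'$ preserves log-concavity, multiplies each $\lambda_i$ by $\sqrt{2}$, and by Jensen's inequality can only increase $h_{Z_p(\mu)}$. So we may assume that $X$ is symmetric. Set $h := h_{Z_p(\mu)}$ and $a_i := \beta_i \lambda_i$, a non-increasing sequence.

For any subspace $F \neq \{0\}$, the vector $P_F X$ is symmetric and log-concave on $F$, and the support function of its $L_p$-centroid body is $h|_F$. By the min-max principle, the $i$-th largest eigenvalue of its covariance is at most $\lambda_i^2$. We may therefore apply Proposition \ref{prop:half} repeatedly. This gives subspaces $\R^n = F_0 \supset F_1 \supset \ldots \supset F_J = \{0\}$ of dimensions $n_j$, with $n_{j+1} = \lfloor n_j/2 \rfloor$, so that:
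\[
\ell(F_j) - \ell(F_{j+1}) \leq 96 \, n_j \beta_{n_j} \lambda_{\lceil n_j/8 \rceil} \leq 96 \, n_j \, a_{\lceil n_j/8 \rceil} ~.
\]
By monotonicity, $n_j \, a_{\lceil n_j/8 \rceil} \leq 16 \int_{n_j/16}^{n_j/8} a_{\lceil s \rceil} \, ds$, and the intervals $(n_j/16,n_j/8]$ are disjoint. Summing over $j$:
\begin{equation} \label{eq:sum}
\E h(G) \leq 96 \sum_{j=0}^{J-1} n_j \, a_{\lceil n_j/8 \rceil} \leq 96 \cdot 16 \sum_{i=1}^n a_i ~.
\end{equation}
In view of (\ref{eq:polar}), this is the asserted bound on $M^*(Z_p(\mu))$.

Finally, (\ref{eq:means}) follows as in \cite{EM}: we have $\lambda_k \leq (\lambda_1 \cdots \lambda_k)^{1/k} \leq \frac1k \sum_{i \leq k} \lambda_i$, and $\sum_{k \geq i} \beta_k/k \leq \beta_i \sqrt{i} \sum_{k \geq i} k^{-3/2} \leq 3 \beta_i$. \qed

\subsection{Proof of Theorems \ref{thm:body} and \ref{thm:iso}}

Theorem \ref{thm:iso} is the case $\lambda_i \equiv 1$, because:
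\[
\sum_{i=1}^n \beta_i \leq \sum_{i \leq n} \sqrt{\frac{p}{i}} + \sum_{i \leq p} \frac{p}{i} \leq 2 \sqrt{pn} + C p \log(1+p) ~.
\]
Theorem \ref{thm:body} follows by taking $p = n$ and $\mu = \mu_{K/L_K}$, and using the standard inclusion, valid for any convex body $K$ with barycenter $0$:
\begin{equation} \label{eq:incl}
K \subset 4 Z_n(\mu_K) ~.
\end{equation}
To check it, let $x \in K$. Then $(x+K)/2 \subset K$, so by Jensen's inequality:
\[
\int |\scalar{y,\theta}|^n d\mu_K(y) \geq 2^{-n} \int \Big|\Big\langle \frac{x+y}{2},\theta \Big\rangle\Big|^n d\mu_K(y) \geq 4^{-n} |\scalar{x,\theta}|^n ~. \qed
\]

\section{Concluding Remarks}

We record two further consequences of Proposition \ref{prop:half}. Neither was used above.

\subsection{Covering estimates}

Let $N(K,L)$ be the least number of translates of $L$ that cover $K$. The covering theorem of \cite{EM} also holds without $Rad$: for origin-symmetric isotropic $K$ and all $t \geq 1$,
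\begin{equation} \label{eq:cover}
\log N(K , t \sqrt{n} L_K B_2^n) \leq C n \frac{\log^2(1+t)}{t^2} ~.
\end{equation}
Indeed, put $D := K/L_K$, $r := t\sqrt{n}$ and $D_r := D \cap 2r B_2^n$. By (\ref{eq:incl}), Proposition \ref{prop:half} applies to $\mu_D$ with $p=n$ and $h = \frac14 h_{D_r}$. After at most $1 + 2\log_2 t$ halvings, each costing at most $96 n$, we reach a subspace $F$ of dimension at most $n/t^2$, where $\ell(F) \leq \frac{r}{2} \sqrt{\dim F} \leq n$. Hence $\E h_{D_r}(G) \leq C n \log(1+t)$.

The intersection of $D$ with a ball of radius $2r$ lies in a translate of $2 D_r$. Sudakov's inequality $\log N(L,s B_2^n) \leq C (\E h_L(G)/s)^2$ (see \cite{Pisier}) thus gives:
\[
\log \frac{N(D, r B_2^n)}{N(D,2r B_2^n)} \leq \log N(2 D_r , r B_2^n) \leq C n \frac{\log^2(1+t)}{t^2} ~.
\]
Summing this over $t,2t,4t,\ldots$ proves (\ref{eq:cover}).

\subsection{The Milman--Pisier Theorem}

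For an origin-symmetric convex body $K$, let:
\[
v_k(K) := \max_{F \in G_{n,k}} \brac{\vol(P_F K)/\vol(B_2^k)}^{1/k} ~.
\]
If one does invoke the slicing theorem, the same argument gives the Milman--Pisier inequality without its Rademacher factors:
\begin{equation} \label{eq:MP}
\sqrt{n} M^*(K) \leq C \sum_{k=1}^n \frac{v_k(K)}{\sqrt{k}} ~.
\end{equation}
The form we need \cite{KL,Ball} is that $\|f\|_\infty^{1/i} (\det \Cov(f))^{1/2i} \leq C$ for every even log-concave probability density $f$ on $\R^i$.

Given $F \in G_{n,k}$, let $X$ be uniform on $P_F K$, with covariance eigenvalues $\lambda_1^2 \geq \ldots \geq \lambda_k^2$, and let $H$ be the span of the first $i$ eigenvectors. The density of $P_H X$ is supported in $P_H K$, so its supremum is at least $1/\vol(P_H K)$. Therefore:
\[
\lambda_i \leq (\det \Cov(P_H X))^{1/2i} \leq C \, \vol(P_H K)^{1/i} \leq C' v_i(K)/\sqrt{i} ~.
\]
Consequently $\lambda_j \leq C' b_j$, where $b_j := \min_{i \leq j} v_i(K)/\sqrt{i}$ is non-increasing. By (\ref{eq:incl}), Proposition \ref{prop:half} applies in $F$ with $p=k$ and $h = \frac14 h_K|_F$, and halves the dimension at a cost of $C k \, b_{\lceil k/8 \rceil}$. Summing as in (\ref{eq:sum}) yields (\ref{eq:MP}).

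\subsection{The remaining logarithm}

In Theorem \ref{thm:body}, each of the roughly $\log_2 n$ halvings contributes the same amount to the bound. Our argument therefore does not reach Bizeul's optimal factor $\sqrt{\log(1+n)}$, and we do not know an equally elementary proof of his estimate.

\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball. Logarithmically concave functions and sections of convex sets in $\R^n$. \emph{Studia Math.}, 88:69--84, 1988.

\bibitem{Bizeul} P.~Bizeul. Optimal $MM^*$ bounds for convex bodies. arXiv:2607.29458, 2026.

\bibitem{BP} S.~Brazitikos and C.~Pandis. Geometric bounds for the mean gauge and the mean width in isotropic position. arXiv:2608.07216, 2026.

\bibitem{CK} Y.~Chen and B.~Klartag. Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307, 2026.

\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

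\bibitem{EL} R.~Eldan and J.~Lehec. Bounding the norm of a log-concave vector via thin-shell estimates. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 107--122. Springer, 2014.

\bibitem{Fathi} M.~Fathi. Stein kernels and moment maps. \emph{Ann. Probab.}, 47:2172--2185, 2019.

\bibitem{GPT} A.~Giannopoulos, M.~Pafis and N.~Tziotziou. Geometry of the subgaussian body of an isotropic convex body. arXiv:2608.10241, 2026.

\bibitem{Klartag} B.~Klartag. Uniform almost sub-Gaussian estimates for linear functionals on convex sets. \emph{St. Petersburg Math. J.}, 19:77--106, 2008.

\bibitem{KL} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.}, 35:1147--1168, 2025.

\bibitem{KM} B.~Klartag and E.~Milman. Centroid bodies and the logarithmic Laplace transform -- a unified approach. \emph{J. Funct. Anal.}, 262:10--34, 2012.

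\bibitem{Letwin} B.~Letwin. The KLS constant is $O(\log^{1/4} n)$. arXiv:2607.24164, 2026.

\bibitem{LZ} E.~Lutwak and G.~Zhang. Blaschke--Santal\'o inequalities. \emph{J. Differential Geom.}, 47:1--16, 1997.

\bibitem{EM} E.~Milman. On the mean-width of isotropic convex bodies and their associated $L_p$-centroid bodies. \emph{Int. Math. Res. Not.}, 2015(11):3408--3423. arXiv:1402.0209.

\bibitem{MP} V.~D.~Milman and G.~Pisier. Gaussian processes and mixed volumes. \emph{Ann. Probab.}, 15:292--304, 1987.

\bibitem{Paouris} G.~Paouris. Concentration of mass on convex bodies. \emph{Geom. Funct. Anal.}, 16:1021--1049, 2006.

\bibitem{PP} G.~Paouris and R.~Pathak. Optimal mean width and metric entropy estimates for convex bodies. arXiv:2607.29522, 2026.

\bibitem{Pisier} G.~Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.

\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

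\end{thebibliography}

\end{document}
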